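\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\title{A short proof of the multifractal divergence of typical Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\veps}{\varepsilon}
\newcommand{\TT}{\mathbb T}
\newcommand{\HH}{\mathcal H}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Bayart and Heurteaux determined, for quasi-all functions of $L^p(\TT)$ and of $\mathcal C(\TT)$, the size of the sets on which the Fourier series diverges at a given rate. We give a short proof of both theorems, for the whole range of rates. It uses neither the Carleson--Hunt theorem nor the mass transference principle, and it needs no holomorphic construction. The lower bounds come from dilating the classical examples of divergence at one point. The upper bounds come from counting dyadic intervals. The deepest result that we quote is M.~Riesz's inequality for partial sums.
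\end{abstract}

\maketitle

\section{Introduction}

\subsection{The results and their earlier proofs}

Let $\TT=\mathbb R/\mathbb Z$ and let $S_nf$ be the $n$-th partial sum of the Fourier series of $f:\TT\to\mathbb C$. By the work of Carleson \cite{Car66} and Hunt \cite{Hun68}, the points where $(S_nf(x))$ diverges form a null set as soon as $f\in L^p(\TT)$ for some $p>1$. One may sort these points according to their rate of divergence, and ask for the size of each class.

Size will be measured with Hausdorff measures. A \emph{gauge} is a function $\phi$, continuous and increasing on some interval $[0,\delta)$, with $\phi(0)=0$. For $E\subset\TT$, $\HH^\phi(E)$ is the limit, as $\veps\to0$, of the infimum of $\sum_i\phi(|I_i|)$ over the countable coverings of $E$ by intervals of length at most $\veps$. We write $\HH^s$ when $\phi(x)=x^s$, and $\dim_\HH(E)=\inf\{s>0;\ \HH^s(E)=0\}$.

In $L^p(\TT)$, the relevant rates are powers of $n$. Put
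$$\beta_f(x)=\limsup_{n\to+\infty}\frac{\log|S_nf(x)|}{\log n},\qquad E(\beta,f)=\{x\in\TT;\ \beta_f(x)=\beta\}.$$
Aubry \cite{Aub06} deduced from the Carleson--Hunt inequality that $\dim_\HH E(\beta,f)\le1-\beta p$ when $p>1$ and $0\le\beta\le1/p$. Bayart and Heurteaux proved that all these bounds are attained at once by \emph{quasi-all} functions, that is, on a residual set. The case $p>1$ is \cite[Theorem 1.2]{BH1} and the case $p=1$ is in \cite{BH2}.

\begin{theorem}\label{THMLP}
Let $1\le p<+\infty$. Quasi-all $f\in L^p(\TT)$ satisfy $\dim_\HH E(\beta,f)=1-\beta p$ for every $\beta\in[0,1/p]$.
\end{theorem}

In $\mathcal C(\TT)$, one has $\|S_nf\|_\infty=O(\log n)$, and the relevant rates are powers of $\log n$. Put
$$\gamma_f(x)=\limsup_{n\to+\infty}\frac{\log|S_nf(x)|}{\log\log n},\qquad F(\beta,f)=\{x\in\TT;\ \gamma_f(x)=\beta\}.$$
For a typical $f$, the Hausdorff dimension does not separate these sets, and the following finer scale is used in \cite{BH1}.

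\begin{definition}
Let $\phi_{s,t}(x)=x^s\exp\big((\log1/x)^{1-t}\big)$. A set $E$ has \emph{precised Hausdorff dimension} $(s,\tau)$ if $s=\dim_\HH(E)$ and $\tau=\sup\{t\in(0,1);\ \HH^{\phi_{s,t}}(E)>0\}$, with $\sup\emptyset=0$.
\end{definition}

The second theorem is \cite[Theorem 1.6]{BH1}.

\begin{theorem}\label{THMCT}
Quasi-all $f\in\mathcal C(\TT)$ are such that $F(\beta,f)$ has precised Hausdorff dimension $(1,1-\beta)$ for every $\beta\in[0,1]$.
\end{theorem}

In \cite{BH1}, the upper bounds rest on Aubry's theorem and on Hunt's exponential estimate for $\sup_n|S_nf|$. The lower bounds use the mass transference principle \cite{BV06}, a quantitative form of Fej\'er's theorem, and sums of polynomials with disjoint spectra. In $\mathcal C(\TT)$, these polynomials come from a careful refinement of the holomorphic construction of Kahane and Katznelson \cite{KK66}. The sequel \cite{BH2} keeps this construction, and reaches $L^1(\TT)$ through a maximal inequality with a logarithmic loss and a localization lemma. In \cite{BH3}, well-approximable numbers are replaced by an arbitrary monotone family of sets of the right sizes, within an abstract framework which, however, does not cover Fourier series.

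Our proof relies on two observations.

First, the dilation $P(x)\mapsto P(2^kx)$ preserves all the norms involved. It turns a polynomial whose partial sum is large near $0$ into one whose partial sum is large wherever a given run of binary digits vanishes. Hence the textbook examples of divergence at one point are enough, and the sets to be measured are explicit Cantor sets. To obtain all the rates at once, we borrow from \cite{BH3} the use of a monotone family. To pass from ``index at least $\beta$'' to ``index exactly $\beta$'', we remove a set of zero Hausdorff measure, as in \cite{BH1}.

Second, the upper bounds can afford the loss of a power of $\log N$ in the distribution function of $\max_{n<N}|S_nf|$. For $L^1(\TT)$, this was exploited in \cite{BH2}. It remains true in $\mathcal C(\TT)$, and with such a loss Hunt's estimate can be proved in less than a page.

\medskip

The rest of this section prepares the tools common to both theorems. Section \ref{SECLP} contains the proof of Theorem \ref{THMLP} and Section \ref{SECCT} that of Theorem \ref{THMCT}.

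\subsection{Notation and two elementary facts}

We write $e_k(x)=e^{2\pi ikx}$, $\lambda$ for the Lebesgue measure, $d(t)$ for the distance from $t$ to $\mathbb Z$, and
$$M_jf=\max_{0\le n<2^j}|S_nf|,\qquad \psi_a(x)=x\exp\big((\log1/x)^a\big)\quad(0\le a<1).$$
Thus $\psi_a=\phi_{1,1-a}$, and the null sets of $\HH^1$, $\HH^{\psi_0}$ and $\lambda$ are the same. The letters $c,C$ stand for positive absolute constants. We shall use the following facts in both sections.

\begin{itemize}
\item[(A)] Let $\mathcal I_j$, $j\ge1$, be finite families of intervals whose maximal lengths tend to $0$. If $\sum_j\sum_{I\in\mathcal I_j}\phi(|I|)<+\infty$, then the set of points covered by infinitely many $\mathcal I_j$ is $\HH^\phi$-null. Indeed, it is covered by $\bigcup_{j\ge J}\mathcal I_j$ for every $J$.
\item[(B)] If $f\in L^1(\TT)$ and $f\neq0$, then $\beta_f\ge0$ and $\gamma_f\ge0$ on a set of positive measure. Otherwise $S_nf$ would tend to $0$ almost everywhere, and so would the Fej\'er means, which converge to $f$ in $L^1(\TT)$.
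\end{itemize}

\subsection{A family of Cantor sets}

Let $j_0=0$ and $j_r=2^{r!}$ for $r\ge1$. Given $\theta,a\in(0,1]$, set
$$w(n)=\theta n^a,\qquad l_r=\max\big(0,\lfloor w(j_r)\rfloor-j_{r-1}\big)\quad(r\ge1).$$
Then $l_r\le j_r-j_{r-1}$. Since $j_{r-1}=j_r^{1/r}$ for $r\ge2$,
\begin{equation}\label{EQLR}
l_r\sim\theta j_r^a\qquad(r\to+\infty).
\end{equation}
Let $Z$ be the set of integers lying in $\bigcup_r(j_r-l_r,j_r]$, and let
$$K(\theta,a)=\Big\{\sum_{n\ge1,\ n\notin Z}\veps_n2^{-n};\ \veps_n\in\{0,1\}\Big\}\subset\TT.$$
This compact set contains $0$, and it decreases when $\theta$ or $a$ increases. By construction,
\begin{equation}\label{EQDIGITS}
2^{j_r-l_r}x\in[0,2^{-l_r}]+\mathbb Z\qquad\text{for all }x\in K(\theta,a)\text{ and }r\ge1.
\end{equation}
Its size is given by the usual mass distribution argument (see \cite{Falc}).

\begin{lemma}\label{LEMCANTOR}
For $\theta,a\in(0,1)$, we have $\HH^{1-\theta}\big(K(\theta,1)\big)>0$ and $\HH^{\psi_a}\big(K(1,a)\big)>0$.
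\end{lemma}

\begin{proof}
Consider first any $\theta,a\in(0,1]$, and note that $w(0)=0$ and $0\le w(n+1)-w(n)\le1$. Let $z(n)$ be the cardinality of $Z\cap[1,n]$. If $j_r-l_r<n\le j_r$, then
$$z(n)\le j_{r-1}+l_r-(j_r-n)\le w(j_r)-(j_r-n)\le w(n).$$
If $n\notin Z$, then $z(n)=z(n-1)$. By induction, $z(n)\le w(n)$ for every $n$.

Choose the digits $\veps_n$, $n\notin Z$, by independent fair coin tosses, and let $\mu$ be the resulting probability measure on $K(\theta,a)$. The digits of rank at most $n$ take $2^{n-z(n)}$ equally likely values. Each value confines the point to its own closed dyadic interval of length $2^{-n}$. An interval $I$ with $2^{-n}\le|I|<2^{1-n}$ meets at most three of those, so that $\mu(I)\le3\cdot2^{w(n)-n}$.

Suppose that a gauge $\phi$ satisfies $\phi(2^{-n})\ge2^{w(n)-n}$ for large $n$. Then $\mu(I)\le3\phi(|I|)$ for all short intervals $I$, and summing over a covering gives $\HH^\phi(K(\theta,a))\ge1/3$. This applies to $w(n)=\theta n$ and $\phi(x)=x^{1-\theta}$. It also applies to $w(n)=n^a$ and $\phi=\psi_a$, because $(n\log2)^a\ge n^a\log2$.
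\end{proof}

\subsection{From one point to a Cantor set}

For a trigonometric polynomial $P$, let $P^+=\sum_{k\ge0}\hat P(k)e_k$. The next lemma provides all the residual sets that we need.

\begin{lemma}\label{LEMBAIRE}
Let $X$ be $\mathcal C(\TT)$ or $L^p(\TT)$, $1\le p<+\infty$. For $l\ge3$, let $P_l$ be a polynomial with spectrum in $[-2^l,2^l]$, and assume that
$$\|P_l\|_X\to0\qquad\text{and}\qquad h_l:=\min_{[0,2^{-l}]}|P_l^+|\to+\infty.$$
Let $\theta,a\in(0,1]$ and $N_r=2^{j_r}$. Then, for quasi-all $f\in X$, there are infinitely many $r$ such that $|S_{N_r}f|>h_{l_r}/2$ on the whole of $K(\theta,a)$.
\end{lemma}

\begin{proof}
By (\ref{EQLR}), $l_r\to+\infty$, and we only consider those $r$ for which $l_r\ge3$. The set $U_r$ of functions $f\in X$ such that $|S_{N_r}f|>h_{l_r}/2$ on the compact set $K(\theta,a)$ is open, since $S_{N_r}:X\to\mathcal C(\TT)$ is continuous. Define
$$Q_r(x)=e_{-N_r}(x)\,P_{l_r}(2^{j_r-l_r}x),$$
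so that $\|Q_r\|_X=\|P_{l_r}\|_X\to0$. The frequency $k$ of $P_{l_r}$ has been moved to $-N_r+k2^{j_r-l_r}$. This number lies in $[-N_r,0]$ if $0\le k\le2^{l_r}$, and is less than $-N_r$ if $k<0$. Hence, by (\ref{EQDIGITS}),
$$|S_{N_r}Q_r(x)|=|P_{l_r}^+(2^{j_r-l_r}x)|\ge h_{l_r}\qquad\text{for }x\in K(\theta,a).$$
If $g$ is a trigonometric polynomial and $r$ is large, then $S_{N_r}g=g$ and $\|g\|_\infty<h_{l_r}/2$, so that $g+Q_r\in U_r$. As $g+Q_r\to g$, each open set $\bigcup_{r\ge R}U_r$ is dense. The intersection of these sets is the required residual set.
\end{proof}

\section{The divergence of the Fourier series of typical functions of $L^p(\TT)$}\label{SECLP}

\subsection{The sets $E(\beta,f)$ are small}

\begin{lemma}\label{LEMUPLP}
Let $f\in L^p(\TT)$, $1\le p<+\infty$. Then $\beta_f\le1/p$ everywhere, and $\HH^{1-\beta p}(\{\beta_f>\beta\})=0$ for every $\beta\in[0,1/p)$.
\end{lemma}

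\begin{proof}
Multiplying $f$ by a nonzero constant does not change $\beta_f$, so we may assume $\|f\|_p\le1$. For $j\ge1$, let $G_j(t)=\big(2^{-j}+d(t)\big)^{-1}$, so that $\|G_j\|_1\le Cj$. If $n<2^j$, the Dirichlet kernel satisfies $|D_n(t)|\le\min\big(2^{j+1},1/(2d(t))\big)$. Thus, whenever $d(u-t)\le2^{-j}$,
$$\frac{|D_n(t)|}{G_j(u)}\le\big(2^{1-j}+d(t)\big)|D_n(t)|\le5.$$
Consequently $M_jf(x)\le5\,(G_j*|f|)(y)$ when $x$ and $y$ belong to the same dyadic interval $I$ of length $2^{-j}$. We take $p$-th powers, integrate in $y$ and sum over $I$:
$$\sum_I2^{-j}\sup_I(M_jf)^p\le5^p\,\big\|G_j*|f|\big\|_p^p\le(Cj)^p.$$
In particular $M_jf\le Cj2^{j/p}$, which gives $\beta_f\le1/p$.

Now let $b>\beta$, and let $\mathcal I_j$ be the family of those $I$ for which $\sup_IM_jf>2^{bj}$. It has at most $(Cj)^p2^{j(1-bp)}$ members, so that
$$\sum_j\sum_{I\in\mathcal I_j}|I|^{1-\beta p}\le\sum_j(Cj)^p2^{-jp(b-\beta)}<+\infty.$$
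A point where $\beta_f>b$ is covered by infinitely many $\mathcal I_j$. We apply (A), and let $b$ decrease to $\beta$ along a sequence.
\end{proof}

\subsection{The residual set}

Let $m=2^{l-1}$ and $T=e_0+\dots+e_{m-1}$. We have $\|T^2\|_1=m$ and $\|T^2\|_\infty=m^2$, hence $\|T^2\|_p\le m^{2-1/p}$. On $[0,2^{-l}]$, we have $|T(x)|=\sin(\pi mx)/\sin(\pi x)\ge2m/\pi$. Therefore
$$P_l=\frac{T^2}{l\,m^{2-1/p}}$$
has its spectrum in $[0,2^l]$ and satisfies $\|P_l\|_p\le1/l$ and $h_l\ge2^{l/p}/(5l)$.

Apply Lemma \ref{LEMBAIRE} with $a=1$, for every rational $\theta\in(0,1]$. Since $l_r\sim\theta j_r$ and $\log N_r=j_r\log2$, we obtain a residual set of nonzero functions $f$ such that
\begin{equation}\label{EQLOWLP}
\beta_f\ge\theta/p\quad\text{on }K(\theta,1)
\end{equation}
for all these $\theta$. As $K(\theta,1)\subset K(\theta',1)$ for $\theta'<\theta$, (\ref{EQLOWLP}) extends to every real $\theta\in(0,1]$.

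\begin{proof}[Proof of Theorem \ref{THMLP}]
Let $f$ belong to this residual set. If $0<\beta\le1/p$, then $E(\beta,f)\subset\{\beta_f>b\}$ for every $b\in[0,\beta)$, and Lemma \ref{LEMUPLP} yields $\dim_\HH E(\beta,f)\le1-\beta p$. This settles the case $\beta=1/p$; note that $E(1/p,f)$ is not empty, since it contains $0$ by (\ref{EQLOWLP}).

If $0<\beta<1/p$, then (\ref{EQLOWLP}) shows that
$$E(\beta,f)\supset K(\beta p,1)\setminus\{\beta_f>\beta\}.$$
By Lemmas \ref{LEMCANTOR} and \ref{LEMUPLP}, $\HH^{1-\beta p}(E(\beta,f))>0$.

Finally, $\beta_f\le0$ almost everywhere by Lemma \ref{LEMUPLP}. In view of (B), $E(0,f)$ has positive Lebesgue measure, hence dimension $1$.
\end{proof}

\begin{remark}
The divergence index can also be defined as the infimum of the $\beta\ge0$ such that $S_nf(x)=O(n^\beta)$, which is $\max(\beta_f(x),0)$. This only enlarges $E(0,f)$, so the theorem holds with either convention.
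\end{remark}

\section{The divergence of the Fourier series of typical functions of $\mathcal C(\TT)$}\label{SECCT}

\subsection{A maximal inequality with a loss}

We shall use M.~Riesz's theorem in the following form: there is an absolute constant $A$ such that
\begin{equation}\label{EQRIESZ}
\|S_ng\|_q\le Aq\,\|g\|_q\qquad\text{for }n\ge0,\ 2\le q<+\infty,\ g\in L^q(\TT).
\end{equation}
This is the standard consequence of the fact that the conjugation operator has norm $O(q)$ on $L^q(\TT)$; see \cite[Chapter VII]{Zyg}, or \cite{Pic72} for the exact norm.

Hunt's estimate is the next lemma without the factor $j^3$. The strategy of our proof is to discard the time-frequency rectangles on which $f$ is small, to count the others, and to use an exponential estimate on each of them. It goes back to Carleson's bound $S_nf=o(\log\log n)$ in \cite{Car66}. Because we accept the factor $j^3$, the count reduces to Parseval's identity.

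\begin{lemma}\label{LEMMAX}
If $\|f\|_\infty\le1$, $j\ge1$ and $y\in\mathbb R$, then $\lambda(\{M_jf>y\})\le Cj^3e^{-cy}$.
\end{lemma}

\begin{proof}
Enlarging $C$, we may assume $y\ge2+2eA$. A \emph{block} is a set of integers $\omega=[u,u+m)\subset[0,2^j)$, where $m=|\omega|$ is a power of $2$ dividing $u$. Let
$$V_\omega=\frac1{|\omega|}\sum_{n\in\omega}S_n.$$
If $|\omega|<2^j$, let $\omega'$ be the block of size $2|\omega|$ containing $\omega$, and put $\Delta_\omega=V_\omega f-V_{\omega'}f$. A \emph{pair} $(\omega,I)$ consists of such a block $\omega$ and of a dyadic interval $I\subset\TT$ of length $1/|\omega|$. We call it \emph{heavy} if $\sup_I|\Delta_\omega|>1/j$.

\smallskip
\noindent\emph{Step 1. If $M_jf(x)>y$, there is a heavy pair $(\omega,I)$ with $x\in I$ and $|V_\omega f(x)|>y-1$.}

Take $n<2^j$ with $|S_nf(x)|>y$, and let $\{n\}=\omega_0\subset\dots\subset\omega_j=[0,2^j)$ be the blocks containing $n$. Let $k<j$ be the first index such that $|\Delta_{\omega_k}(x)|>1/j$, or let $k=j$ if there is none. By telescoping, $|S_nf(x)-V_{\omega_k}f(x)|\le k/j\le1$, so that $|V_{\omega_k}f(x)|>y-1\ge1$. Now $V_{\omega_j}f$ is a Fej\'er mean of $f$, and is bounded by $1$. Hence $k<j$, and $\omega=\omega_k$ is suitable.

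\smallskip
\noindent\emph{Step 2. The sum of $|I|$ over all heavy pairs $(\omega,I)$ is at most $Cj^3$.}

Fix $\omega$, of size $m<2^j$, and let $I$ run over the dyadic intervals of length $1/m$. We argue as in Gallagher's proof of the large sieve \cite{Gal67}. A trigonometric polynomial $g$ of degree at most $2m$ satisfies $\sup_I|g|\le m\int_I|g|+\int_I|g'|$. By the Cauchy--Schwarz inequality and Parseval's identity,
\begin{equation}\label{EQSAMPLE}
\sum_I|I|\sup_I|g|^2\le2\|g\|_2^2+2m^{-2}\|g'\|_2^2\le C\|g\|_2^2.
\end{equation}
The operator $V_\omega$ multiplies $\hat f(\nu)$ by the proportion of those $n\in\omega$ for which $n\ge|\nu|$. Thus $|\widehat{\Delta_\omega}(\nu)|\le|\hat f(\nu)|$, and $\widehat{\Delta_\omega}(\nu)=0$ unless $|\nu|\in\omega'$. Separating the frequencies $\nu\ge0$ from the others, we get an orthogonal decomposition $\Delta_\omega=e_vg_1+e_{-v}g_2$, where $v=\min\omega'$ and $g_1,g_2$ have degree at most $2m$. Applying (\ref{EQSAMPLE}) to $g_1$ and $g_2$, we find
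$$\sum_{I;\ (\omega,I)\text{ heavy}}|I|\le j^2\sum_I|I|\sup_I|\Delta_\omega|^2\le Cj^2\sum_{|\nu|\in\omega'}|\hat f(\nu)|^2.$$
For a given $\nu$, at most $2j$ blocks $\omega$ satisfy $|\nu|\in\omega'$. Since $\|f\|_2\le1$, summing over $\omega$ proves the claim.

\smallskip
\noindent\emph{Step 3. For every pair $(\omega,I)$, $\lambda(\{x\in I;\ |V_\omega f(x)|>y-1\})\le Ce^{-cy}|I|$.}

If $\omega=[u,u+m)$, then $V_\omega$ is the convolution with
$$\frac1m\sum_{n\in\omega}D_n(t)=\frac{\sin^2(\pi(u+m)t)-\sin^2(\pi ut)}{m\sin^2(\pi t)},$$
whose modulus is at most $1/(4m\,d(t)^2)$. Let $f_1$ be equal to $f$ at the points within distance $1/m$ of $I$, and to $0$ elsewhere. On $I$,
$$|V_\omega(f-f_1)|\le2\int_{1/m}^{+\infty}\frac{dt}{4mt^2}\le1.$$
Moreover, (\ref{EQRIESZ}) gives $\|V_\omega f_1\|_q^q\le3|I|(Aq)^q$ for $q\ge2$. Choose $q=(y-2)/(eA)$, which is at least $2$. By Markov's inequality, the measure to be estimated is at most
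$$\lambda(\{|V_\omega f_1|>y-2\})\le3|I|\Big(\frac{Aq}{y-2}\Big)^q=3|I|e^{-q},$$
as claimed.

\smallskip
By Step 1, $\{M_jf>y\}$ is covered by the sets of Step 3 attached to the heavy pairs. By Step 2, their measures add up to at most $Cj^3e^{-cy}$.
\end{proof}

\subsection{The sets $F(\beta,f)$ are small}

\begin{lemma}\label{LEMUPCT}
Let $f\in\mathcal C(\TT)$ and $\beta\in[0,1)$. Then $\HH^{\psi_\beta}(\{\gamma_f>\beta\})=0$.
\end{lemma}

\begin{proof}
We may assume $\|f\|_\infty\le1$. Let $b>\beta$, and let $\mathcal I_j$ be the family of dyadic intervals of length $4^{-j}$ which meet $\{M_jf>j^b\}$. For $n<2^j$,
$$\|(S_nf)'\|_\infty\le\sum_{|k|\le n}2\pi|k|\le7\cdot4^j.$$
Hence $M_jf>j^b-7$ throughout each interval of $\mathcal I_j$, and Lemma \ref{LEMMAX} gives
$$\sum_{I\in\mathcal I_j}\psi_\beta(|I|)=\exp\big((j\log4)^\beta\big)\sum_{I\in\mathcal I_j}|I|\le Cj^3\exp\big((j\log4)^\beta-cj^b\big).$$
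The right-hand side is summable in $j$. A point where $\gamma_f>b$ is covered by infinitely many $\mathcal I_j$. We apply (A), and let $b$ decrease to $\beta$ along a sequence.
\end{proof}

\subsection{The residual set}

We take the polynomials of Fej\'er's example of a divergent Fourier series (see \cite[Chapter VIII]{Zyg}):
$$P_l(x)=\frac1{\log l}\sum_{1\le k\le2^l/6}\frac{\sin(2\pi kx)}k.$$
The partial sums of $\sum_k\sin(2\pi kx)/k$ are uniformly bounded \cite[Chapter II]{Zyg}, so that $\|P_l\|_\infty\to0$. For $x\in[0,2^{-l}]$ and $1\le k\le2^l/6$, we have $\cos(2\pi kx)\ge1/2$. Hence
$$|P_l^+(x)|=\frac1{2\log l}\Big|\sum_{1\le k\le2^l/6}\frac{e_k(x)}k\Big|\ge\frac{\log(2^l/6)}{4\log l},$$
and $h_l\ge l/(8\log l)$ for large $l$.

Apply Lemma \ref{LEMBAIRE} for all rational $\theta,a\in(0,1]$. By (\ref{EQLR}), $\log l_r\sim a\log j_r\sim a\log\log N_r$. We thus obtain a residual set of nonzero functions $f$ such that
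\begin{equation}\label{EQLOWCT}
\gamma_f\ge a\quad\text{on }K(\theta,a)
\end{equation}
for all these $\theta$ and $a$. By the monotonicity of the sets $K(\theta,a)$, (\ref{EQLOWCT}) extends to all real $\theta,a\in(0,1]$.

\begin{proof}[Proof of Theorem \ref{THMCT}]
Let $f$ belong to this residual set. If $0<\beta\le1$ and $1-\beta<t<1$, then $F(\beta,f)\subset\{\gamma_f>1-t\}$. By Lemma \ref{LEMUPCT},
\begin{equation}\label{EQUPCT}
\HH^{\phi_{1,t}}\big(F(\beta,f)\big)=0\qquad\text{for }1-\beta<t<1.
\end{equation}

Suppose first that $0<\beta<1$. By (\ref{EQLOWCT}),
$$F(\beta,f)\supset K(1,\beta)\setminus\{\gamma_f>\beta\},$$
so Lemmas \ref{LEMCANTOR} and \ref{LEMUPCT} give $\HH^{\phi_{1,1-\beta}}(F(\beta,f))>0$. For every $s<1$, we have $\phi_{1,1-\beta}(x)\le x^s$ near $0$, hence $\dim_\HH F(\beta,f)=1$. Together with (\ref{EQUPCT}), this shows that the precised dimension is $(1,1-\beta)$.

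Suppose next that $\beta=1$. Since $\|S_nf\|_\infty=O(\log n)$, we have $\gamma_f\le1$ everywhere. By (\ref{EQLOWCT}), $F(1,f)$ contains $K(\theta,1)$ for every $\theta\in(0,1)$, so it has dimension $1$ by Lemma \ref{LEMCANTOR}. By (\ref{EQUPCT}), its precised dimension is $(1,0)$.

Suppose finally that $\beta=0$. By Lemma \ref{LEMUPCT}, $\gamma_f\le0$ almost everywhere, so $F(0,f)$ has positive Lebesgue measure by (B). Since $\phi_{1,t}(x)\ge x$, we get $\HH^{\phi_{1,t}}(F(0,f))>0$ for every $t\in(0,1)$, and the precised dimension is $(1,1)$.
\end{proof}

\end{document}
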